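\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[round]{natbib}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\data}{\mathbb{D}_n}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{condAone}{Condition (A1)}
\newtheorem*{condAtwo}{Condition (A2)}
\newtheorem*{condB}{Condition (B)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A Short Proof of the Equivalence of Posterior Contraction Rates and Convergence Rates in Gaussian Process Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
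\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Liu and Li: in Gaussian process regression with random design, and under conditions on the eigendecomposition of the kernel, the posterior distribution and its mean have the same rates of convergence in the $L_2$ and $L_\infty$ norms. One implication follows from the symmetry of the posterior about its mean. For the other, a variance calculation shows that the posterior precision is close to the identity in suitable coordinates, and the supremum of the centered posterior is bounded by cutting its eigenfunction expansion into blocks. The proof uses no error bound for kernel ridge regression, no entropy integral and no Gaussian concentration theorem, and it dispenses with two of the original hypotheses. The same argument covers derivatives and an estimated error variance.
\end{abstract}

\section{Introduction}

The large sample behavior of a nonparametric Bayes procedure can be measured through the whole posterior or through a point estimator. Let $\Pi_n(\cdot\mid\data)$ be the posterior distribution of a function $f$ given data $\data$, and let $f_0$ be the true function. A positive sequence $\epsilon_n$ is a \emph{posterior contraction rate} at $f_0$ under a norm $\|\cdot\|_p$ if
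\[
\Pi_n\big(\|f-f_0\|_p\geq M_n\epsilon_n\mid\data\big)\rightarrow0\quad\text{in probability, for every }M_n\rightarrow\infty.
\]
It is a \emph{convergence rate} of an estimator $\hat f_n$ if $\|\hat f_n-f_0\|_p=O_P(\epsilon_n)$. The general theory of contraction rates is due to \citet{ggv2000}, and was developed for Gaussian process (GP) priors by \citet{vv2008}.

We work in the regression model
\[
Y_j=f(X_j)+\varepsilon_j,\qquad \varepsilon_j\sim N(0,\sigma^2),\qquad j=1,\ldots,n,
\]
where the errors are independent, and the covariates are drawn independently of them and of each other from a distribution $\PP_X$ on a compact set $\mX\subset\bbR^d$. For a class of GP priors in this model, \citet[Theorem 2.1]{liu2020} showed that the contraction rates of the posterior are exactly the convergence rates of the posterior mean.

Their proof has several layers. Following \citet{yang2017}, they express the posterior covariance as the bias of a noise-free kernel ridge regression (KRR) estimator. They bound this bias by a KRR error estimate from a companion paper, later published in revised form as \citet{liu2023}. They then derive bounds on the posterior variance and on the intrinsic metric of the posterior, and insert these into Dudley's entropy integral and the Borell--TIS inequality. For the converse they use Theorem 8.8 of \citet{gv2017}. That result concerns bounded metrics, and its application takes the posterior tail to be exponentially small, which is more than a contraction rate provides. The sequel \citet{liu2022} obtains the implication from the mean to the posterior, for derivatives of any order, and again draws on the KRR analysis.

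This paper proves the full theorem in three short steps. First, we write the centered posterior as a random series and compute the precision operator $A$ of its coefficients. The coordinates are chosen so that $\EE A=I$, and Chebyshev's inequality gives $\|A^{-1}\|_\op\leq2$ with probability tending to one. This single event controls the posterior variance of every linear functional. Second, we cut the series into blocks and bound each block by its maximum over a grid. Third, a reflection shows that at least half of the posterior mass is as far from $f_0$ as the posterior mean is, which gives the converse. Beyond the formulas for the GP posterior, the tools are the Woodbury identity and the inequalities of Markov and Jensen.

Each step has precedents, and our contribution is the short route obtained by combining them. Separate treatment of the mean and the centered posterior under the supremum norm appears in \citet{gine2011}. \citet{yoo2016} compare the posterior precision matrix of a B-spline prior with a multiple of the identity, and \citet{rosa2025} bounds the integrated variance of a GP posterior by applying the matrix Bernstein inequality to a truncated Gram matrix. Comparing regularized sample and population covariance operators is standard in learning theory \citep{caponnetto2007,fischer2020}. The use of blocks and grids is the classical method of \citet{salem1954} for random Fourier series; see also \citet{kahane1985}. The reflection is the argument behind L\'evy's inequalities, and gives an elementary substitute for the inequality of \citet{anderson1955}.

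\subsection{Notation}
Put $X=(X_1,\ldots,X_n)$, $Y=(Y_1,\ldots,Y_n)^T$ and $\data=(X,Y)$. The law of the data under $f_0$ is $\PP_0^{(n)}$, and $O_P$ and $o_P$ refer to this law. We use $\|\cdot\|$ for the Euclidean or $\ell^2$ norm, $\|\cdot\|_2$ for the norm of $L^2(\PP_X)$, and $\|\cdot\|_\infty$ for the supremum norm on $\mX$. Elements of $\ell^2$ are treated as column vectors. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. Constants implied by $\lesssim$ do not depend on $n$, on $\lambda$, on a point of $\mX$ or on a summation index.

\subsection{Organization}
Section~\ref{sec:main} states the equivalence theorem. Sections~\ref{sec:deriv} and~\ref{sec:eb} extend it to derivatives and to unknown $\sigma^2$. Section~\ref{sec:bounds} states the two non-asymptotic lemmas on which these results rest, and Section~\ref{sec:proofs} contains the proofs. The complete argument for the main theorem consists of the first proof in Section~\ref{sec:proof.thms} and the two proofs in Section~\ref{sec:proof.lems}.

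\section{Equivalence of the two rates}\label{sec:main}

\subsection{Preliminary: The prior and the posterior}
Let $K$ be a continuous positive definite kernel on $\mX$ with Mercer expansion
\[
K(x,x')=\sum_{i=1}^\infty\mu_i\phi_i(x)\phi_i(x'),\qquad \mu_1\geq\mu_2\geq\cdots>0,
\]
where the $\phi_i$ are orthonormal in $L^2(\PP_X)$. The prior is $\GP(0,\sigma^2(n\lambda)^{-1}K)$, for a deterministic $\lambda=\lambda_n>0$. The posterior is then $\GP(\hat f_n,\hat V_n)$ \citep[Chapter 2]{rasmussen2006}, with
\begin{align}
\hat f_n(x)&=K(x,X)[K(X,X)+n\lambda I_n]^{-1}Y,\nonumber\\
\hat V_n(x,x')&=\frac{\sigma^2}{n\lambda}\Big\{K(x,x')-K(x,X)[K(X,X)+n\lambda I_n]^{-1}K(X,x')\Big\}.\label{eq:V}
\end{align}
Here $K(X,X)=(K(X_j,X_l))_{j,l\leq n}$, and $K(x,X)=K(X,x)^T$ is the row vector $(K(x,X_j))_{j\leq n}$. We identify a posterior process with its continuous version, whose existence is part of the proof.

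The conditions involve the eigenvalues $\nu_i$ of the equivalent kernel and two measures of effective dimension:
\[
\nu_i=\frac{\mu_i}{\lambda+\mu_i}\in(0,1),\qquad
\tilde\kappa^2=\sup_{x\in\mX}\sum_{i=1}^\infty\nu_i\phi_i(x)^2,\qquad
\hat\kappa_{01}^2=\sum_{i=1}^\infty i\nu_i.
\]
Note that $\tilde\kappa$ is finite, since $\nu_i\leq\mu_i/\lambda$.

\subsection{Main result}
The conditions on the eigenfunctions are those of \citet{liu2020}.

\begin{condAone}
For some constant $C_\phi$, we have $\|\phi_i\|_\infty\leq C_\phi$ for all $i$.
\end{condAone}

\begin{condAtwo}
For some constant $L_\phi$, we have $|\phi_i(x)-\phi_i(x')|\leq L_\phi i\|x-x'\|$ for all $i$ and all $x,x'\in\mX$.
\end{condAtwo}

\begin{thm}\label{thm:main}
Assume Conditions (A1) and (A2), and suppose that
\[
n\epsilon_n^2\rightarrow\infty,\qquad \tilde\kappa^2=O(n\epsilon_n^2/\log n),\qquad \hat\kappa_{01}^2=o(n).
\]
Let $f_0$ be bounded and measurable, and let $p\in\{2,\infty\}$. Then, under $\|\cdot\|_p$, the sequence $\epsilon_n$ is a convergence rate of $\hat f_n$ if and only if it is a contraction rate of $\Pi_n(\cdot\mid\data)$ at $f_0$.
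\end{thm}

\begin{rem}
Theorem 2.1 of \citet{liu2020} has the same conclusion under the further hypotheses $\epsilon_n\rightarrow0$ and $\tilde\kappa^2=o(\sqrt{n/\log n})$. Their Corollary 2.2, in which $\hat f_n$ is replaced by an estimator within $O_P(\epsilon_n)$ of it, follows by the triangle inequality.
\end{rem}

\section{Equivalence for differential operators}\label{sec:deriv}

In this section $\mX=[0,1]$ and $k\geq0$ is an integer. The posterior of the $k$th derivative is $\Pi_{n,k}(\cdot\mid\data)=\GP(\hat f_n^{(k)},\partial_x^k\partial_{x'}^k\hat V_n)$. Condition (A2) is replaced by the following.

\begin{condB}
Each $\phi_i$ belongs to $C^k[0,1]$, and for some constant $L_{k,\phi}$ we have $|\phi_i^{(k)}(x)-\phi_i^{(k)}(x')|\leq L_{k,\phi}i^{k+1}|x-x'|$ for all $i$ and all $x,x'\in[0,1]$.
\end{condB}

Define
\[
\tilde\kappa_{kk}^2=\sup_{x\in[0,1]}\sum_{i=1}^\infty\nu_i\phi_i^{(k)}(x)^2,\qquad
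\hat\kappa_{k+1,k+1}^2=\sum_{i=1}^\infty i^{2k+2}\nu_i.
\]

\begin{thm}\label{thm:deriv}
Assume Conditions (A1) and (B). Suppose that $n\epsilon_n^2\rightarrow\infty$, $\tilde\kappa^2=o(\sqrt n)$, $\tilde\kappa_{kk}^2=O(n\epsilon_n^2/\log n)$, and
\begin{equation}\label{eq:moment}
\sum_{i=1}^\infty i^{2k+\delta}\nu_i=O(n^b)\quad\text{for some constants }\delta,b>0.
\end{equation}
Let $f_0\in C^k[0,1]$ and $p\in\{2,\infty\}$. Then $\|\hat f_n^{(k)}-f_0^{(k)}\|_p=O_P(\epsilon_n)$ if and only if $\epsilon_n$ is a contraction rate of $\Pi_{n,k}(\cdot\mid\data)$ at $f_0^{(k)}$ under $\|\cdot\|_p$.
\end{thm}

The next corollary shows that this contains Theorem 3.2 of \citet{liu2020}.

\begin{cor}\label{cor:deriv}
Theorem~\ref{thm:deriv} holds with \eqref{eq:moment} replaced by $\tilde\kappa_{kk}\hat\kappa_{k+1,k+1}=o(n)$.
\end{cor}

\begin{rem}
Take the uniform design, the Fourier basis and $\mu_i\asymp i^{-2\alpha}$, with
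\[
\lambda\asymp(\log n/n)^{\frac{2\alpha}{2\alpha+1}},\qquad \epsilon_n=(\log n/n)^{\frac{\alpha-k}{2\alpha+1}}.
\]
Comparison with an integral gives $\sum_ii^r\nu_i\lesssim(n/\log n)^{(r+1)/(2\alpha+1)}$ for $0\leq r<2\alpha-1$. The cases $r=0$, $2k$ and $2k+\delta$, with $\delta$ small, verify the hypotheses of Theorem~\ref{thm:deriv} whenever $\alpha>k+1/2$. By contrast, $\hat\kappa_{k+1,k+1}$ is finite only when $\alpha>k+3/2$, the range treated for derivatives in \citet{liu2020,liu2022}.
\end{rem}

\section{Estimated error variance}\label{sec:eb}

Suppose that the true error variance $\sigma_0^2$ is unknown. The empirical Bayes posterior replaces $\sigma^2$ in \eqref{eq:V} by the maximizer of the marginal likelihood,
\[
\hat\sigma_n^2=\lambda Y^T[K(X,X)+n\lambda I_n]^{-1}Y.
\]

\begin{thm}\label{thm:eb}
Theorems~\ref{thm:main} and~\ref{thm:deriv} and Corollary~\ref{cor:deriv} hold for the empirical Bayes posterior.
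\end{thm}

\begin{rem}
Theorem 4.1 of \citet{liu2020} assumes $n\lambda\rightarrow\infty$ and passes through the consistency of $\hat\sigma_n^2$. Our proof needs only that $\hat\sigma_n^2$ is bounded in probability, which is true for every choice of $\lambda$.
\end{rem}

\section{Non-asymptotic bounds for the centered posterior}\label{sec:bounds}

\subsection{Posterior covariance}
Put $g_i=\sqrt{\nu_i}\,\phi_i$ and $g(x)=(g_i(x))_{i\geq1}\in\ell^2$, so that $\|g(x)\|\leq\tilde\kappa$. Define operators on $\ell^2$ by
\[
D=\mathrm{diag}(1-\nu_i),\qquad A=D+\frac1n\sum_{j=1}^ng(X_j)g(X_j)^T.
\]
Both are bounded, self-adjoint and bounded below by $(1-\nu_1)I$, so they have bounded inverses. They are the prior and posterior precisions of the coefficients of $f$ with respect to the functions $\sigma n^{-1/2}g_i$.

\begin{lem}\label{lem:cov}
For all $x,x'\in\mX$,
\begin{equation}\label{eq:cov}
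\hat V_n(x,x')=\frac{\sigma^2}{n}\,g(x)^TA^{-1}g(x').
\end{equation}
Moreover, $\|A^{-1}\|_\op\leq2$ with $\PP_0^{(n)}$-probability at least $1-4\tilde\kappa^4/n$.
\end{lem}

\subsection{Supremum of a Gaussian series}
The coefficients in the next lemma need not be independent.

\begin{lem}\label{lem:sup}
Let $(\theta_i)_{i\geq1}$ be a centered Gaussian sequence with $\Var(\sum_ia_i\theta_i)\leq\tau^2\sum_ia_i^2$ for every finitely supported $(a_i)$. Let $n\geq2$ and $q\geq1$ be integers. Suppose that $h_i:\mX\rightarrow\bbR$ is Lipschitz with constant $Li^q$, and that for all $x\in\mX$ and all integers $m\geq1$,
\[
\sum_{i\geq1}h_i(x)^2\leq s^2,\qquad \sum_{i>n^{qm}}h_i(x)^2\leq n^{-m}.
\]
Then the process $W=\sum_i\theta_ih_i$, defined at each point as a mean square limit, has a continuous version, and
\[
\EE\|W\|_\infty\leq C\tau\big(1+s\sqrt{\log n}\big),
\]
where $C$ depends only on $\mX$, $L$ and $q$.
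\end{lem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Sections~\ref{sec:main} to~\ref{sec:eb}}\label{sec:proof.thms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the centered posterior. Since $0<\nu_i<1$,
\[
\tilde\kappa^4\leq C_\phi^4\Big(\sum_i\nu_i\Big)^2\leq2C_\phi^4\sum_i\nu_i\sum_{l\leq i}\nu_l\leq2C_\phi^4\hat\kappa_{01}^2=o(n),
\]
so $\|A^{-1}\|_\op=O_P(1)$ by Lemma~\ref{lem:cov}. Given the data, let $(\theta_i)$ be a centered Gaussian sequence with covariance $A^{-1}$. By \eqref{eq:cov}, the process $Z=\sigma n^{-1/2}\sum_i\theta_ig_i$ has the posterior law of $f-\hat f_n$. Each $g_i$ is Lipschitz with constant $L_\phi i$. For $n$ so large that $C_\phi^2\hat\kappa_{01}^2\leq n$, and all $m\geq1$,
\[
\sum_{i>n^{2m}}g_i(x)^2\leq C_\phi^2\,n^{-2m}\,\hat\kappa_{01}^2\leq n^{-m}.
\]
Lemma~\ref{lem:sup}, with $q=2$, $s=\tilde\kappa$ and $\tau^2=\|A^{-1}\|_\op$, therefore gives
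\begin{equation}\label{eq:spread}
\EE\big(\|Z\|_\infty\mid\data\big)\leq C\sigma\|A^{-1}\|_\op^{1/2}\,\frac{1+\tilde\kappa\sqrt{\log n}}{\sqrt n}=O_P(\epsilon_n).
\end{equation}

Now let $u=\hat f_n-f_0$, so that $f-f_0$ has the posterior law of $u+Z$. For every $t>0$,
\begin{equation}\label{eq:sandwich}
\tfrac12\,\mathbf 1\{\|u\|_p\geq t\}\;\leq\;\Pi_n\big(\|f-f_0\|_p\geq t\mid\data\big)\;\leq\;\mathbf 1\{\|u\|_p\geq t/2\}+\frac2t\,\EE\big(\|Z\|_\infty\mid\data\big).
\end{equation}
The left inequality holds because $\|u+Z\|_p$ and $\|u-Z\|_p$ have the same law given the data, and at least one of them is at least $\|u\|_p$. The right inequality follows from $\|u+Z\|_p\leq\|u\|_p+\|Z\|_\infty$ and Markov's inequality.

Take $t=M_n\epsilon_n$ with $M_n\rightarrow\infty$. The last term in \eqref{eq:sandwich} is $o_P(1)$ by \eqref{eq:spread}. Hence $\epsilon_n$ is a contraction rate if and only if $\PP_0^{(n)}(\|u\|_p\geq M_n\epsilon_n)\rightarrow0$ for every $M_n\rightarrow\infty$, that is, if and only if $\|u\|_p=O_P(\epsilon_n)$.
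\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
By Lemma~\ref{lem:deriv} below and \eqref{eq:moment}, we have $\sum_i\|g_i^{(j)}\|_\infty^2<\infty$ for $0\leq j\leq k$. Thus $g:[0,1]\rightarrow\ell^2$ is $k$ times continuously differentiable, with derivatives computed coordinatewise. Since $K(x,x')=\lambda g(x)^TD^{-1}g(x')$, it follows that $\hat f_n\in C^k[0,1]$. By \eqref{eq:cov},
\[
\partial_x^k\partial_{x'}^k\hat V_n(x,x')=\frac{\sigma^2}{n}\,g^{(k)}(x)^TA^{-1}g^{(k)}(x').
\]
The centered version of $\Pi_{n,k}(\cdot\mid\data)$ is therefore the law of $\sigma n^{-1/2}\sum_i\theta_ig_i^{(k)}$, with $(\theta_i)$ as before. We again have $\|A^{-1}\|_\op=O_P(1)$, because $\tilde\kappa^4=o(n)$.

Fix an integer $q\geq\max\{k+1,(b+2)/\delta\}$. Then $g_i^{(k)}$ is Lipschitz with constant $L_{k,\phi}i^q$, and for $m\geq1$,
\[
\sum_{i>n^{qm}}g_i^{(k)}(x)^2\lesssim n^{-\delta qm}\sum_ii^{2k+\delta}\nu_i\lesssim n^{b-(b+2)m}\leq n^{-2m}.
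\]
For large $n$ the left side is thus at most $n^{-m}$ for all $m$ and $x$. Lemma~\ref{lem:sup} gives \eqref{eq:spread} for this process, with $\tilde\kappa_{kk}$ in place of $\tilde\kappa$. We conclude by \eqref{eq:sandwich}, with $u=\hat f_n^{(k)}-f_0^{(k)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deriv}]
We verify \eqref{eq:moment} with $\delta=b=2$. The $\phi_i$ are linearly independent, so $\phi_l^{(k)}\not\equiv0$ for some $l$, and $\tilde\kappa_{kk}^2\geq\nu_l\|\phi_l^{(k)}\|_\infty^2>0$. Hence $\hat\kappa_{k+1,k+1}$ is finite for large $n$. As $\nu_i\geq\mu_i/(\lambda+\mu_1)$, this forces $\sum_ii^{2k+2}\mu_i<\infty$. When $\lambda\leq1$, we have $\nu_l\geq\mu_l/(1+\mu_l)$, so $\tilde\kappa_{kk}\gtrsim1$ and $\hat\kappa_{k+1,k+1}\lesssim n$. When $\lambda>1$, we have $\nu_i\leq\mu_i$, so $\hat\kappa_{k+1,k+1}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eb}]
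Since $K(X,X)$ is positive semidefinite, $\hat\sigma_n^2\leq\|Y\|^2/n$. The right side has mean $\|f_0\|_2^2+\sigma_0^2$, so $\hat\sigma_n=O_P(1)$. Neither $\hat f_n$ nor $A$ involves $\sigma$. Hence \eqref{eq:spread}, its analog for derivatives, and \eqref{eq:sandwich} all hold with $\hat\sigma_n$ in place of $\sigma$.
\end{proof}

\subsection{Proofs of the lemmas in Section~\ref{sec:bounds}}\label{sec:proof.lems}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $G:\ell^2\rightarrow\bbR^n$ have rows $g(X_j)^T$, so that $A=D+n^{-1}G^TG$. The Woodbury identity, which is checked by multiplying by $A$, reads
\[
A^{-1}=D^{-1}-D^{-1}G^T[GD^{-1}G^T+nI_n]^{-1}GD^{-1}.
\]
Since $\nu_i/(1-\nu_i)=\mu_i/\lambda$, we have $g(x)^TD^{-1}g(x')=K(x,x')/\lambda$. Therefore
\[
g(x)^TA^{-1}g(x')=\lambda^{-1}\big\{K(x,x')-K(x,X)[K(X,X)+n\lambda I_n]^{-1}K(X,x')\big\},
\]
and comparison with \eqref{eq:V} gives \eqref{eq:cov}.

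By orthonormality, $\EE\,g(X_1)g(X_1)^T=\mathrm{diag}(\nu_i)=I-D$. So each entry of $A-I$ is an average of $n$ independent centered variables, and
\[
\EE\|A-I\|_\HS^2=\frac1n\sum_{i,l}\Var\big(g_i(X_1)g_l(X_1)\big)\leq\frac{\EE\|g(X_1)\|^4}{n}\leq\frac{\tilde\kappa^4}{n}.
\]
By Markov's inequality, $\|A-I\|_\op\leq\|A-I\|_\HS\leq1/2$ with probability at least $1-4\tilde\kappa^4/n$. On this event $\|A^{-1}\|_\op\leq2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
By scaling we may take $\tau=1$. If $\xi_1,\ldots,\xi_J$ are centered normal variables with variances at most $v$, Jensen's inequality gives $\exp(t\,\EE\max_j|\xi_j|)\leq2Je^{t^2v/2}$ for $t>0$. Optimizing over $t$ yields the familiar bound
\begin{equation}\label{eq:max}
\EE\max_j|\xi_j|\leq\sqrt{2v\log(2J)}.
\end{equation}

Put $N_0=0$ and $N_m=n^{qm}$ for $m\geq1$, and form the blocks
\[
S_m=\sum_{N_m<i\leq N_{m+1}}\theta_ih_i,\qquad m\geq0.
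\]
Then $\Var\,S_m(x)\leq v_m$, where $v_0=s^2$ and $v_m=n^{-m}$ for $m\geq1$. Fix $m$ and write $N=N_{m+1}$. The function $S_m$ is Lipschitz with constant $LN^q\sum_{i\leq N}|\theta_i|$, whose mean is at most $LN^{q+1}$. As $\mX$ is a bounded subset of $\bbR^d$, it contains a set $T$ of $O(N^{(q+2)d})$ points such that every point of $\mX$ is within $N^{-q-2}$ of $T$. By \eqref{eq:max},
\[
\EE\|S_m\|_\infty\leq\EE\max_{x\in T}|S_m(x)|+\frac LN\lesssim\sqrt{v_m(m+1)\log n}+2^{-m}.
\]
For $m\geq1$ we have $v_m\log n\leq n^{1-m}\leq2^{1-m}$, and so
\[
\sum_{m\geq0}\EE\|S_m\|_\infty\lesssim s\sqrt{\log n}+1.
\]
In particular, $\sum_mS_m$ converges uniformly almost surely. Its sum is a continuous version of $W$ and satisfies the stated bound.
\end{proof}

\subsection{An auxiliary result for derivatives}
The following inequality, of Landau--Kolmogorov type, is used only for Theorem~\ref{thm:deriv}.

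\begin{lem}\label{lem:deriv}
Under Conditions (A1) and (B), $\|\phi_i^{(j)}\|_\infty\lesssim i^j$ for $0\leq j\leq k$.
\end{lem}

\begin{proof}
The case $j=0$ is Condition (A1). Let $1\leq j\leq k$, and suppose that $\phi_i^{(j)}$ has Lipschitz constant $O(i^{j+1})$, as it does for $j=k$. Any $x$ lies in a closed subinterval of $[0,1]$ of length $1/i$. The $j$th difference of $\phi_i$ across this interval, with step $1/(ji)$, is at most $2^jC_\phi$ in absolute value. By the mean value theorem for differences, the interval contains a point $y$ with $|\phi_i^{(j)}(y)|\leq(2ji)^jC_\phi$. Since $|x-y|\leq1/i$, we obtain $|\phi_i^{(j)}(x)|\lesssim i^j$. Thus $\phi_i^{(j-1)}$ has Lipschitz constant $O(i^j)$, and the lemma follows by downward induction on $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(1955)]{anderson1955}
Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society}, 6:170--176.

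\bibitem[Caponnetto and De Vito(2007)]{caponnetto2007}
Caponnetto, A. and De Vito, E. (2007). Optimal rates for the regularized least-squares algorithm. \emph{Foundations of Computational Mathematics}, 7:331--368.

\bibitem[Fischer and Steinwart(2020)]{fischer2020}
Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. \emph{Journal of Machine Learning Research}, 21:1--38.

\bibitem[Ghosal et al.(2000)]{ggv2000}
Ghosal, S., Ghosh, J. K., and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{The Annals of Statistics}, 28:500--531.

\bibitem[Ghosal and van der Vaart(2017)]{gv2017}
Ghosal, S. and van der Vaart, A. W. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.

\bibitem[Gin\'e and Nickl(2011)]{gine2011}
Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\leq r\leq\infty$. \emph{The Annals of Statistics}, 39:2883--2911.

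\bibitem[Kahane(1985)]{kahane1985}
Kahane, J.-P. (1985). \emph{Some Random Series of Functions}, second edition. Cambridge University Press.

\bibitem[Liu and Li(2020)]{liu2020}
Liu, Z. and Li, M. (2020). Equivalence of convergence rates of posterior distributions and Bayes estimators for functions and nonparametric functionals. arXiv:2011.13967.

\bibitem[Liu and Li(2022)]{liu2022}
Liu, Z. and Li, M. (2022). Optimal plug-in Gaussian processes for modeling derivatives. arXiv:2210.11626.

\bibitem[Liu and Li(2023)]{liu2023}
Liu, Z. and Li, M. (2023). On the estimation of derivatives using plug-in kernel ridge regression estimators. \emph{Journal of Machine Learning Research}, 24(266):1--37.

\bibitem[Rasmussen and Williams(2006)]{rasmussen2006}
Rasmussen, C. E. and Williams, C. K. I. (2006). \emph{Gaussian Processes for Machine Learning}. MIT Press.

\bibitem[Rosa(2025)]{rosa2025}
Rosa, P. (2025). $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503.

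\bibitem[Salem and Zygmund(1954)]{salem1954}
Salem, R. and Zygmund, A. (1954). Some properties of trigonometric series whose terms have random signs. \emph{Acta Mathematica}, 91:245--301.

\bibitem[van der Vaart and van Zanten(2008)]{vv2008}
van der Vaart, A. W. and van Zanten, J. H. (2008). Rates of contraction of posterior distributions based on Gaussian process priors. \emph{The Annals of Statistics}, 36:1435--1463.

\bibitem[Yang et al.(2017)]{yang2017}
Yang, Y., Bhattacharya, A., and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.

\bibitem[Yoo and Ghosal(2016)]{yoo2016}
Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. \emph{The Annals of Statistics}, 44:1069--1102.

\end{thebibliography}

\end{document}
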